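# Sharp thresholds for the uniform Gaussian approximation of local $U$-statistics on diverging halfspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local $U$-statistic of the Poisson points in a diverging halfspace is a random field indexed by the direction of the halfspace. Thomas proved finite-dimensional central limit theorems for this field when the halfspaces diverge slowly enough. We show that they hold exactly when the variance diverges, and we determine when the entire field is uniformly close to a Gaussian field. For heavy tails no further condition is needed. For light tails there are two further obstructions, skewness and rare clumps of points. They give a necessary and sufficient condition for all interaction radii outside a single exceptional scale.

## 1. Introduction

Let $\mathcal P_n$ be a Poisson process on $\mathbb R^d$, $d\ge2$, with intensity $nf$, where $f=g\circ\gamma$ and $\gamma$ is the gauge of a convex set. Let $S_{k,n}(\theta)$ be a local $U$-statistic, of order $k+1\ge2$ and radius $r_n$, of the points in the halfspace $t_nH(\theta)$, where $t_n\to\infty$. Section 2 gives the definitions.

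Thomas [15, Theorem 1.1] proved that the normalized finite-dimensional distributions converge to white noise for light tails $g\propto e^{-\psi}$, and to a dependent Gaussian field $\mathcal G$ for heavy tails. His conditions involve $ng(t_n)^{3k+1}$, and tails strictly between exponential and Gaussian are left open. We remove these restrictions and then treat all directions at once.

Put $a_n=1/\psi'(t_n)$ for light tails and $a_n=t_n$ for heavy tails. With $b_n=\sqrt{a_nt_n}$, define
$$
\Lambda_n=ng(t_n)a_nb_n^{d-1},\qquad m_n=ng(t_n)(a_n\wedge r_n)(b_n\wedge r_n)^{d-1},
$$
$$
N_n=\Lambda_n(1\wedge m_n)^k,\qquad \sigma_n=\sqrt{N_n}\,(1\vee m_n)^k,\qquad \ell_n=1+\log(t_n/a_n).
$$
Up to constants, $\Lambda_n$ is the mean number of points in a halfspace and $m_n$ is their mean degree. Since $m_n\le\Lambda_n$, we have $N_n\to\infty$ if and only if $\sigma_n\to\infty$.

Let $X_n=(S_{k,n}-\mathbb ES_{k,n})/\sigma_n$, and let $G_n$ be the continuous centered Gaussian field with the same covariance. A bar on these fields denotes division by the standard deviation. Let $\pi_n$ be the infimum of those $\varepsilon$ for which some coupling satisfies
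$$
\mathbb P\Big(\sup_{\theta\in S^{d-1}}|X_n(\theta)-G_n(\theta)|>\varepsilon\Big)\le\varepsilon .
$$
Call the model *nondegenerate* if $\liminf_n\inf_\theta\operatorname{Var}X_n(\theta)>0$. By Lemma 3.2 this always holds for simplex and non-induced subgraph counts, and it holds for every nonzero kernel if $r_n=O(a_n)$.

**Theorem 1.1.** *Let $t_n\to\infty$ and $r_n>0$ be arbitrary, and let the model be nondegenerate.*

1. *If $N_n\to\infty$, the Prokhorov distance between any finite-dimensional distribution of $X_n$ and that of $G_n$ tends to zero. For light tails, the $\bar X_n(\theta)$ at distinct directions converge jointly to independent standard normals. The Kolmogorov distance of $\bar X_n(\theta)$ to the standard normal is $O(N_n^{-1/2})$. If $N_n\not\to\infty$, no $\bar X_n(\theta)$ is asymptotically standard normal.*
2. *For heavy tails, $\pi_n\to0$ if and only if $N_n\to\infty$.*
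3. *For light tails, suppose that $b_n=O(r_n)$ or $\liminf\ell_n^{-1}\log(b_n/r_n)>0$. Then*
$$\pi_n\to0\quad\Longleftrightarrow\quad N_n/\ell_n^2\to\infty .$$

The hypothesis in part 3 holds in every light-tailed regime of [15]. It also holds for $\psi(t)=t^\alpha$ with any $\alpha>0$ and fixed radius.

For example, let $\psi(t)=t$ and fix the radius. The condition in [15, Theorem 4.3] forces $t_n\le(1+o(1))(\log n)/(3k+1)$. By part 1, the central limit theorem holds exactly when
$$\log n+\tfrac{d-1}{2(k+1)}\log\log n-t_n\to\infty .$$
By part 3, the uniform approximation holds exactly when this remains true after subtracting $\frac2{k+1}\log\log\log n$.

For general radii a second term appears. Put
$$
J_n=\frac{\ell_n}{\log(e+\ell_n/m_n)},\qquad J_n'=\frac{\ell_n}{\log(e+\ell_n+1/m_n)},\qquad \delta_n=\frac{\ell_n}{\sqrt{N_n}}+\frac{J_n^{k+1}}{\sigma_n},
$$
and define $\delta_n'$ in the same way from $J_n'$. Condition (P) below says that the kernel is bounded away from zero near the diagonal.

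**Theorem 1.2.** *Let $t_n\to\infty$ and $r_n>0$ be arbitrary.*

1. *For every kernel there are $c,C>0$ with $\pi_n\le C(\delta_n+N_n^{-c})$ for large $n$.*
2. *Under* (P), *$\pi_n\to0$ implies $\delta_n'\to0$.*
3. *Under* (P), *$\pi_n\to0$ if and only if $\delta_n\to0$, except possibly when the tail is light and $(b_n/r_n)^{d-1}=\ell_n^{1+o(1)}$ along a subsequence.*

The second term cannot be dropped. For a light tail with $m_n\asymp1$, parts 1 and 2 show that under (P) the exact condition is $N_n\gg(\ell_n/\log\ell_n)^{2k+2}$. At the exceptional scale, $\delta_n$ and $\delta_n'$ differ by a factor $O((\log\ell_n)^{k+1})$, and we do not determine the threshold there. We have not optimized $c$.

**Corollary 1.3.** *Let the model be nondegenerate.*

1. *For heavy tails, let $r_n\to r<\infty$ and $ng(t_n)r_n^d\to\chi\in[0,\infty]$. With the normalization $\upsilon_{k,n}$ of* [15], *the field $\upsilon_{k,n}^{-1/2}(S_{k,n}-\mathbb ES_{k,n})$ converges weakly to $\mathcal G$ in $\ell^\infty(S^{d-1})$ if and only if $\upsilon_{k,n}\to\infty$.*
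2. *For light tails, $\delta_n\to0$ implies $\sup_\theta\bar X_n(\theta)=\sqrt{(d-1)\ell_n}+o_{\mathbb P}(1)$.*

Theorem 1.1(1) comes from a more careful use of Schulte's inequality [14], on which [15] also relies. Recent univariate bounds for local $U$-statistics are given in [16]. Our main contribution is the uniform theory. The functional limit theorems of Owada [11] are indexed by the radius, not the direction. General Gaussian couplings are given in [3, 4, 12, 18], but their errors involve a power of the number of coordinates or an exponent depending on $d$.

We prove the coupling that we need by transferring relative entropy between martingales. This draws on Föllmer's drift representation of entropy (see [9]) and on Marton's sequential couplings [10]. The role of clumps in the upper tails of geometric graphs is known from [5].

Section 2 fixes the model and its geometry. Section 3 contains moment bounds and the finite-dimensional theorem. Section 4 proves the coupling inequality, and Section 5 applies it. Section 6 proves necessity and completes the proofs.

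## 2. Setup

We drop the index $n$, which is always taken large. Constants $c,C>0$ may change between lines and do not depend on $n$ or on directions. Distances on the sphere are geodesic, and $\mu(dx)=nf(x)\,dx$.

### 2.1 The class of functionals

The kernel $h:(\mathbb R^d)^{k+1}\to[0,\infty)$ is measurable, symmetric, bounded and translation invariant. It vanishes on configurations of diameter greater than $\kappa$. Put $h_r=h(\cdot/r)$. These are conditions (H1)–(H4) of [15]. Where stated, we also assume:

**(P)** There is $\kappa_0>0$ such that $h\ge c$ on configurations of diameter at most $\kappa_0$.

For Borel $A$ let
$$S(A)=\sum_{\mathcal Y\subset\mathcal P_n\cap A,\ |\mathcal Y|=k+1}h_r(\mathcal Y),\qquad X(A)=\frac{S(A)-\mathbb ES(A)}{\sigma}.$$
Let $(G(A))$ be the centered Gaussian family with the covariance of $(X(A))$. We write $\mathrm D_x$ for the change caused by adding the point $x$.

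### 2.2 The class of distributions

Let $D$ be bounded, open and convex with $0\in D$. Let $\gamma$ be its gauge and $\zeta$ its support function. Set
$$H_\theta=tH(\theta)=\{x:\langle\theta,x\rangle\ge t\zeta(\theta)\}\subset\{\gamma\ge t\},$$
so that $S_{k,n}(\theta)=S(H_\theta)$.

*Heavy tails.* The function $g>0$ is nonincreasing and regularly varying with index less than $-d$.

*Light tails.* Here $g\propto e^{-\psi}$, where $\psi\in C^2$, $\psi'>0$, $\psi\to\infty$ and $(1/\psi')'\to0$. In particular $a/t\to0$. The set $D$ is rotund, meaning that its boundary is $C^2$ with positive curvature. Then $p=\nabla\zeta$ is a $C^1$ diffeomorphism from $S^{d-1}$ to $\partial D$, and
$$\zeta(\theta)-\langle\theta,p(\vartheta)\rangle\ge c|\theta-\vartheta|^2\tag{2.1}$$
(see [13, §2.5]). Define $\vartheta(x)$ by $x=\gamma(x)p(\vartheta(x))$.

In both cases put $\omega=\sqrt{a/t}$ and $O_R=\{\gamma>t+R^2a\}$. Let $H^+(\theta,s)$ and $H^-(\theta,s)$ be the union and the intersection of the $H_{\theta'}$ with $|\theta'-\theta|\le s\omega$. A *cap* is a Borel subset of some $H^+(\theta,1)$.

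**Lemma 2.1.** *The following hold uniformly in $\theta$, $s\in(0,1]$ and $R\ge1$.*

(a) *Every cap $A$ has $\mu(A)\le C\Lambda$, and $\mu(A\cap Q)\le Cm$ if $\operatorname{diam}Q=O(r)$.*

(b) *$\mu(H^+(\theta,s)\setminus H^-(\theta,s))\le C\Lambda s^c$.*

(c) *For light tails, $|\vartheta(x)-\theta|\le CR\omega$ on $H^+(\theta,1)\setminus O_R$. For every fixed $q$, $\mu(H^+(\theta,1)\cap O_R)\le C_q\Lambda R^{-q}$.*

(d) *For fixed $K$, the set $H_\theta$ contains a cylinder of radius $Kb$ and height $Ka$ on which $\gamma\le t+C_Ka$ and $f\ge c_Kg(t)$.*

*Proof.* First take a light tail and write $\gamma(x)=t+ay$. For fixed $q$ and large $t$ we have $|(1/\psi')'|\le1/q$ on $[t,\infty)$. Integration gives
$$\frac{g(t+ay)}{g(t)}\le(1+y/q)^{-q}\quad(y\ge0),\qquad \frac{g(t+ay)}{g(t)}\ge e^{-2y}\quad(0\le y\le q/2).\tag{2.2}$$
In the coordinates $(y,\vartheta)$ it follows that, for every fixed $q$,
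$$\mu(dx)\le C_q\Lambda\omega^{1-d}(1+y)^{-q}\,dy\,d\vartheta .\tag{2.3}$$
If $x\in H_\theta$, then (2.1) gives $|\vartheta(x)-\theta|^2\le C(1-t/\gamma(x))\le C\omega^2y$. Together with (2.3), this proves (c) and the first bound in (a).

For a heavy tail, Potter's bounds give $\mu(\gamma\ge t)\le C\Lambda$ and $\mu(O_R)\le C\Lambda R^{-c}$.

The second bound in (a) follows from $f\le g(t)$ if $r\le a$, and from the first bound if $r\ge b$. If $a<r<b$, the tail is light and $\vartheta$ varies by at most $Cr/t$ on $A\cap Q$. Then (2.3) gives the bound $C\Lambda(r/b)^{d-1}=Cm$.

For (b), note that $H^+(\theta,1)\setminus O_R$ lies in a ball of radius $CR^2b$. For $x$ in this set, the map $\theta'\mapsto\langle\theta',x\rangle-t\zeta(\theta')$ is $CR^2b$-Lipschitz on $|\theta'-\theta|\le\omega$. Both claims are immediate for heavy tails. For light tails they follow from (c), because the gradient is $x-tp(\theta')$.

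Hence the part of the set in (b) outside $O_R$ lies within distance $CR^2as$ of $\partial H_\theta$. The total mass is at most $C\Lambda(R^{2d}s+R^{-c})$. Take $R=s^{-1/(4d)}$.

For (d), center the base of the cylinder at a point where $H_\theta$ touches $t\bar D$. For light tails use Taylor's formula, $\nabla\gamma(p(\theta))=\theta/\zeta(\theta)$ and (2.2). For heavy tails use regular variation. ∎

## 3. Moment bounds and finite-dimensional limits

### 3.1 Moments

**Lemma 3.1.** *If $A,A'\subset H^+(\theta,1)$, then*
$$\mathbb E|S(A)-S(A')|\le C\sigma\sqrt N\,\mu(A\triangle A')/\Lambda,\tag{3.1}$$
$$\operatorname{Var}(X(A)-X(A'))\le\int\mathbb E(\mathrm D_xX(A)-\mathrm D_xX(A'))^2\mu(dx)\le C\mu(A\triangle A')/\Lambda,\tag{3.2}$$
$$\int\mathbb E(\mathrm D_xX(A))^4\mu(dx)\le C/N.\tag{3.3}$$

*Proof.* The first inequality in (3.2) is the Poincaré inequality [8]. By the Mecke formula, the other quantities are bounded by sums of integrals of $j=1,2,4$ overlapping kernels, respectively.

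Each integral has $v$ variables, where $k+1\le v\le jk+1$. They lie in $A\cup A'$ within distance $O(r)$ of each other, and one lies in $A\triangle A'$. (Take $A'=\emptyset$ for (3.3).) By Lemma 2.1(a), the integral is at most $C\mu(A\triangle A')m^{v-1}$. Finally, $\Lambda(m^k+m^{jk})\asymp\sigma^jN^{1-j/2}$. ∎

**Lemma 3.2.** *The model is nondegenerate if* (P) *holds, or if $r=O(a)$ and $h$ is not almost everywhere zero.*

*Proof.* Under (P), the cylinder in Lemma 2.1(d) contains at least $c\Lambda/m$ disjoint boxes of diameter at most $\kappa_0r$ and mass at least $cm$. Thus $\mathbb ES(H_\theta)\ge c\Lambda m^k$. In the other case the same bound follows from translation invariance, with $K$ large.

Keep the first and last terms of the chaos expansion of $S=S(H_\theta)$, and apply Cauchy–Schwarz and Lemma 2.1(a) to each:
$$\operatorname{Var}S\ge\int(\mathbb E\mathrm D_xS)^2\,d\mu+\frac1{(k+1)!}\int_{H_\theta^{k+1}}h_r^2\,d\mu^{k+1}\ge c\Lambda(m^{2k}+m^k).\qquad∎$$

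By (3.2), Lemma 2.1(b), Dudley's entropy bound and Gaussian concentration, $G$ has a continuous version, and for $L\ge1$,
$$\mathbb P\Big(\sup_{|\theta'-\theta|\le s\omega}|G(\theta')-G(\theta)|>Cs^c\sqrt L\Big)\le2e^{-L}.\tag{3.4}$$
The same holds with $G(H^\pm(\theta,s))$ in place of $G(\theta)$. In a nondegenerate model, (3.4) also holds for $\bar G$.

For light tails, call directions *separated* if their mutual distances exceed $C\ell\omega$, with $C$ large. There are separated families of size $\exp((d-1)\ell/2-O(\log\ell))$.

**Lemma 3.3.** *In a nondegenerate light-tailed model, let $\theta_1,\dots,\theta_K$ be separated. Then the correlations of the $G(\theta_i)$ tend to zero. If $K\to\infty$, then $\max_i\bar G(\theta_i)=\sqrt{2\log K}+o_{\mathbb P}(1)$.*

*Proof.* By Lemma 2.1(c), the sets $H_{\theta_i}\setminus O_\ell$ are disjoint. By (3.2), the $\bar G(\theta_i)$ therefore differ from independent standard normals by centered Gaussians of variance $O(\ell^{-2})$. As $\log K=O(\ell)$, the largest difference is $o_{\mathbb P}(1)$. ∎

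### 3.2 Proof of Theorem 1.1(1)

By [14, Theorem 4.2], the Kolmogorov distance of a standardized, absolutely convergent Poisson $U$-statistic $F$ to the standard normal is at most $C_k\sqrt{\mathcal I}/\operatorname{Var}F$. Here $\mathcal I$ is the sum of the integrals of four copies of the absolute kernel, over all identifications of variables that connect the four copies.

For a fixed linear combination $F$ of the $X(\theta_i)$, the count in Lemma 3.1 gives $\mathcal I\le C/N$. This proves the rate. The Cramér–Wold device gives joint convergence along every subsequence on which the covariances converge; combinations with vanishing variance tend to zero in $L^2$. Independence follows from Lemma 3.3.

Conversely, (3.1) gives $\bar X(\theta)\ge-C\sqrt N$. This rules out a standard normal limit along a subsequence with bounded $N$. ∎

### 3.3 A martingale representation

Attach independent uniform marks to the points. This gives a Poisson process $\eta$ on $\mathbb R^d\times[0,1)$ with intensity $\bar\mu=\mu\otimes\mathrm{Leb}$. Put $\hat\eta=\eta-\bar\mu$.

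Given a finite partition $B_0,B_1,\dots$ of $\mathbb R^d$, reveal $z=(x,u)$ at time $j+u$ if $x\in B_j$. Let $\eta_{<z}$ consist of the points revealed earlier. The martingale representation theorem of [7] gives
$$X(A)=\int F_A\,d\hat\eta,\qquad F_A(z)=\mathbb E[\mathrm D_xX(A)\mid\eta_{<z}].$$
If $\mu_z\le\mu|_A$ denotes the intensity of the unrevealed points in $A$, then
$$\sigma F_A(z)=\mathbf 1_A(x)\sum_{\mathcal Y\subset\eta_{<z}\cap A,\ |\mathcal Y|\le k}\frac1{(k-|\mathcal Y|)!}\int h_r(x,\mathcal Y,\mathbf y)\,\mu_z^{k-|\mathcal Y|}(d\mathbf y).$$
Let $W_A(z)$ count the points of $\eta_{<z}\cap A$ within distance $\kappa r$ of $x$. For a cap $A$, the formula shows that
$$0\le F_A(z)\le C(W_A(z)+m)^k/\sigma,\qquad 0\le\mathrm D_yF_A(z)\le C(W_A(z)+m)^{k-1}/\sigma.\tag{3.5}$$
Moreover, $\mathrm D_yF_A(z)=0$ unless $y$ increases $W_A(z)$.

## 4. A coupling inequality

Fix $K\ge1$ and $c_0\in(0,1/360]$. In this section, constants depend only on these two numbers. Let $L$ be large, and let
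$$M=\lceil L^{19/10}\rceil,\qquad L^{-c_0/2}\le\varepsilon\le1,\qquad \tau=\varepsilon/L.$$
Let $T$ be a set with $|T|\le L^K$. Write $\|\cdot\|$ for the maximum norm on $\mathbb R^T$, and $\mathcal A^\varepsilon$ for the open $\varepsilon$-neighborhood of $\mathcal A$.

Let $\Sigma_1,\dots,\Sigma_M$ be deterministic covariance matrices, and put $|\lambda|_i=\langle\lambda,\Sigma_i\lambda\rangle^{1/2}$. Assume that there is a map $\alpha\mapsto\alpha_0$ from $T$ into a subset $T_0$ such that, for all $i$ and $\alpha$,
$$|T_0|\le L^{1/240},\qquad|e_\alpha|_i\le K,\qquad|e_\alpha-e_{\alpha_0}|_i\le L^{-c_0}.\tag{4.1}$$

Let $\nu$ be a finite measure on $\mathbb R^d$. Call $\phi:\mathbb R^d\to\mathbb R^T$ *$i$-regular* if $\sup_x\|\phi(x)\|\le\tau$ and
$$\Big|\,\|\langle\lambda,\phi\rangle\|_{L^2(\nu)}-|\lambda|_i\Big|\le\varepsilon L^{-1/2}\|\lambda\|_1\quad\text{for all }\lambda.\tag{4.2}$$

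Let $\xi_i=(\eta_i,Z_i)$, $i\le M$, be i.i.d. with law $P$. Here $\eta_i$ is Poisson with intensity $\nu/M$, and $Z_i$ is an independent standard Gaussian vector. A sum $U=\sum_iY_i$ is *admissible* if, given $\xi_1,\dots,\xi_{i-1}$, its $i$th step has one of the forms
$$Y_i=(\Sigma_i/M)^{1/2}Z_i,\qquad Y_i=\int\phi_i\,d(\eta_i-\nu/M)\quad\text{with $\phi_i$ $i$-regular}.$$
Both the form and $\phi_i$ may depend measurably on the past.

**Proposition 4.1.** *Every admissible sum $U$ can be coupled with $\Xi\sim\mathcal N(0,M^{-1}\sum_i\Sigma_i)$ so that $\mathbb P(\|U-\Xi\|>C\varepsilon)\le e^{-L}$.*

We use the entropy inequality $\mathbb E_QV\le\mathrm{KL}(Q|P)+\log\mathbb E_Pe^V$, Pinsker's inequality and Gaussian isoperimetry [2]. We also use Freedman's inequality: a centered martingale $\mathcal M$ with jumps at most $\rho$ satisfies
$$\mathbb P(|\mathcal M|\ge y,\ \langle\mathcal M\rangle\le v)\le2\exp\big(-y^2/(2v+2\rho y/3)\big).$$

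*Proof.* In Steps 1–3, $Y$ and $Y'$ are any two permitted $i$th steps, with the past fixed. Let $v(\lambda)$ and $v'(\lambda)$ be their variances in direction $\lambda$. For $\|\lambda\|_1\le1$ we have $v(\lambda)\le C/M$ and
$$\log\mathbb Ee^{s\langle\lambda,Y\rangle}\le\frac{s^2v(\lambda)}{2(1-s\tau/3)},\qquad0<s<3/\tau.\tag{4.3}$$

*Step 1: coupling one step.* We claim that $Y$ and $Y'$ can be coupled so that
$$\max_\alpha\mathbb E(Y(\alpha)-Y'(\alpha))^2\le CL^{-2c_0}/M.\tag{4.4}$$
By gluing, it suffices to treat a Poisson step $Y$ and the Gaussian step $Y'$.

Restrict $\sqrt MY$ to $T_0$, and put $q=|T_0|$. Its covariance entries differ from those of $\Sigma_i$ by $O(L^{-1/2})$. Its Lévy measure has third Euclidean moment $O(q^{3/2}L^{-1/20})$.

Smooth a $1$-Lipschitz function with $\mathcal N(0,s^2I)$. This changes it by at most $s\sqrt q$, and makes its second and third derivatives $O(s^{-1})$ and $O(s^{-2})$. Lindeberg replacement of the infinitely divisible law therefore bounds the Wasserstein distance by
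$$C\big(s\sqrt q+q^2L^{-1/2}s^{-1}+q^{3/2}L^{-1/20}s^{-2}\big).$$
For $s=L^{-1/60}$ this is $O(L^{-1/120})$.

The coordinates have bounded fourth moments, and $\mathbb E\Delta^2\le(\mathbb E|\Delta|)^{2/3}(\mathbb E\Delta^4)^{1/3}$. This proves (4.4) on $T_0$. Conditions (4.1) and (4.2) extend it to $T$.

*Step 2: transferring a drift.* Suppose that $\mathrm{KL}(Q|P)=\mathsf h<\infty$. We construct $Q'$, with density $p>0$ with respect to $P$, such that
$$\mathbb E_{Q'}\log p\le\mathsf h,\qquad\operatorname{Var}_{Q'}\log p\le C\mathsf h,\qquad\|\mathbb E_QY-\mathbb E_{Q'}Y'\|\le C\varepsilon\Big(\frac{\mathsf h}L+\frac1M\Big).\tag{4.5}$$
For $\|\lambda\|_1=1$, the entropy inequality, (4.3) and (4.2) give
$$\langle\lambda,\mathbb E_QY\rangle\le\sqrt{2\mathsf hv(\lambda)}+\tau\mathsf h\le\sqrt{2\mathsf hv'(\lambda)}+C\varepsilon(\mathsf h/L+1/M).$$
By separation of convex sets, $\mathbb E_QY$ lies within the last error term of the ellipsoid with support function $\sqrt{2\mathsf hv'}$. Choose a nearest point of that ellipsoid.

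If $Y'$ is Gaussian, this point is $(\Sigma_i/M)^{1/2}w$ with $|w|^2\le2\mathsf h$. Shift $Z_i$ by $w$.

Otherwise the point is $\int\phi'w\,d\nu/M$ with $\int w^2\,d\nu/M\le2\mathsf h$. Multiply the intensity of $\eta_i$ by $1+\tilde w$, where $\tilde w=w/(1+2|w|)$. We have $|\tilde w|\le1/2$, $|\tilde w-w|\le2w^2$, and
$$(1+\tilde w)\log(1+\tilde w)-\tilde w\le\frac{\tilde w^2}{2(1-|\tilde w|)}\le\frac{w^2}2.$$
In both cases (4.5) follows.

*Step 3: large increments.* Put $\rho=C_*/(\tau M)$ and $y^>=|y|\mathbf 1\{|y|>\rho\}$. By (4.3), $\mathbb Ee^{|Y(\alpha)|/\tau}\le2e^{C/(\tau^2M)}$. Also $(\tau^2M)^{-1}\ge L^{1/10}/2$. For large $C_*$, it follows that
$$\mathbb Ee^{Y(\alpha)^>/(2\tau)}\le1+1/M.\tag{4.6}$$
Call an admissible sum *bad* if $\max_\alpha\sum_iY_i(\alpha)^>>8\varepsilon$. By (4.6) and a union bound, this has probability at most $e^{-3L}$. The entropy inequality also gives
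$$\mathbb E_QY(\alpha)^>\le2\tau(\mathrm{KL}(Q|P)+1/M).\tag{4.7}$$

*Step 4: transferring an event.* Let $U,U'$ be admissible, and let $\mathbb P(U\in\mathcal A)=e^{-x}$ with $x\le L$. We show that
$$\mathbb P(U'\in\mathcal A^{C\varepsilon})\ge\exp(-x-C(1+x)/L).\tag{4.8}$$

Condition $(\xi_i)$ on $\{U\in\mathcal A\}$, and let $Q_i$ be the resulting law of $\xi_i$ given its past. Put $\mathsf h_i=\mathrm{KL}(Q_i|P)$ and $\mathsf H=\sum_i\mathsf h_i$. By the chain rule, $\mathsf H$ has mean $x$ under the conditioned law.

We generate inputs $(\xi_i,\xi_i')$ for the two sums successively. Given the joint past, their laws are $Q_i$ and the law $Q_i'$ from Step 2, with density $p_i$. Couple each of them maximally to $P$, and join the two copies of $P$ by Step 1. By Pinsker's inequality, the pair differs from that of Step 1 with conditional probability at most $\sqrt{2\mathsf h_i}$. These choices can be made measurably by the Jankov–von Neumann theorem. Call the joint law $\mathbb Q$. Expectations in the rest of this step are under $\mathbb Q$.

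Clip $Y_i(\alpha)$ and $Y_i'(\alpha)$ to $[-\rho,\rho]$, and let $\Delta_i$ be the difference. Write $\mathbb E_{i-1}$ for expectation given the joint past. On $\{\mathsf H\le4L\}$, the bounds (4.4), (4.5) and (4.7) give
$$\sum_i|\mathbb E_{i-1}\Delta_i|\le C\varepsilon,\qquad\sum_i\mathbb E_{i-1}\Delta_i^2\le CL^{-2c_0}+C\rho^2\sqrt{ML}\le CL^{-2c_0}.$$
Here we used $\rho^2\sqrt{ML}\le C\varepsilon^{-2}L^{-7/20}$. Freedman's inequality gives
$$\mathbb Q\Big(\Big|\sum_i\Delta_i\Big|>C\varepsilon,\ \mathsf H\le4L\Big)\le2\exp(-cL^{c_0}).$$

Let $\mathcal E$ be the union of these events over $\alpha$, together with the event that $U$ is bad. Then $\mathbb Q(\mathcal E)\le L^{-2}$. Put $\mathcal S=\{\mathsf H\le4L\}\setminus\mathcal E$, so that $\mathbb Q(\mathcal S)\ge1-x/(4L)-L^{-2}$. On $\mathcal S$, either $U'\in\mathcal A^{C\varepsilon}$ or $U'$ is bad.

Let $\mathcal M=\sum_i(\log p_i-\mathbb E_{i-1}\log p_i)$ and $V=\mathsf H+\mathcal M-x$. Then
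$$\sum_i\log p_i\le x+V,\qquad\mathbb EV=0,\qquad\mathbb E\mathcal M^2\le Cx.$$
On $\{\mathsf H>4L\}$ we have $V^-\le(|\mathcal M|-3L)^+\le\mathcal M^2/L$. Everywhere, $V^-\le x+|\mathcal M|$. Consequently
$$\mathbb E[V;\mathcal S]\le\mathbb E[V^-;\mathcal S^c]\le C(1+x)/L.$$

Successive conditioning shows that the $\xi_i'$ are i.i.d. with law $P$ under $(\prod_ip_i^{-1})\,\mathbb Q$. By Jensen's inequality,
$$\mathbb P(U'\in\mathcal A^{C\varepsilon})+e^{-3L}\ge\mathbb E[e^{-x-V};\mathcal S]\ge\mathbb Q(\mathcal S)\,e^{-x-\mathbb E[V|\mathcal S]}.$$
This proves (4.8).

*Step 5: conclusion.* Let $\Phi$ be the standard normal distribution function. The function $\log\Phi$ is concave, and $(\log\Phi)'(z)\ge c\sqrt{1-\log\Phi(z)}$ for $z\le1$. For such $z$, (4.8) therefore gives
$$\mathbb P(U\in\mathcal A)\ge\Phi(z)\ge e^{-L}\quad\Longrightarrow\quad\mathbb P(U'\in\mathcal A^{C\varepsilon})\ge\Phi(z-CL^{-1/2}).$$
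By Gaussian isoperimetry, enlarging $\mathcal A$ by $\varepsilon$ increases $\Phi^{-1}(\mathbb P(\Xi\in\mathcal A))$ by at least $\varepsilon/K$. This exceeds the loss $CL^{-1/2}$.

The vector $\Xi$ is itself admissible. Apply isoperimetry after the transfer from $U$ to $\Xi$, and before the transfer from $\Xi$ to $U$. With $\varepsilon'=C\varepsilon$, we obtain for all Borel sets
$$\mathbb P(U\in\mathcal A)\wedge\tfrac12\le\mathbb P(\Xi\in\mathcal A^{\varepsilon'}),\qquad\mathbb P(\Xi\in\mathcal B)\wedge\tfrac12\le\mathbb P(U\in\mathcal B^{\varepsilon'}),$$
each valid when its left side is at least $e^{-L}$.

If $\mathbb P(U\in\mathcal A)>1/2$, take $\mathcal B=(\mathcal A^{\varepsilon'})^c$. The first inequality gives $\mathbb P(\Xi\in\mathcal B)\le1/2$. The second then gives $\mathbb P(\Xi\in\mathcal B)\le\mathbb P(U\notin\mathcal A)+e^{-L}$. Hence in all cases
$$\mathbb P(U\in\mathcal A)\le\mathbb P(\Xi\in\mathcal A^{\varepsilon'})+e^{-L}.$$
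Strassen's theorem yields the coupling. ∎

## 5. Uniform Gaussian approximation

We prove Theorem 1.2(1). We may assume $N\ge1$. Put
$$L=\max(d\ell,N^{1/(4k+4)}),\qquad w=e+L/m,\qquad J_L=L/\log w,$$
$$m'=C_1(1+m\sqrt w),\qquad\bar m=3^dm',\qquad\tau_*=\bar m^k/\sigma,$$
$$\varepsilon=C_2\big(L/\sqrt N+J_L^{k+1}/\sigma+L^{-c_0/2}\big).$$
The constants $C_1$ and $c_0$ are fixed below, and $C_2$ is chosen last.

We have $\varepsilon\le C(\delta_n+N^{-c})$, so it suffices to prove $\pi_n\le C\varepsilon$. We may assume $\varepsilon\le1$, which makes $L$ large.

Note that $\bar m\asymp1+m+\sqrt{mL}$. Since $k\ge1$, we also have $L(mL)^{k/2}\le CJ_L^{k+1}$ when $m\le L$. Therefore
$$\tau_*L\le C\varepsilon/C_2.\tag{5.1}$$

### 5.1 Discretization

Choose $s=L^{-C}$ so small that (3.1) and Lemma 2.1(b) give
$$\mathbb ES(H^+(\theta,s))-\mathbb ES(H^-(\theta,s))\le\sigma/L,\tag{5.2}$$
and that the threshold in (3.4) is at most $1/L$. Let $T$ index the sets $H^\pm(\theta,s)$, with $\theta$ in a maximal $s\omega$-separated set. Then $|T|\le L^Ce^{L/2}$.

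Put $R=L^{1/(1000d)}$. For heavy tails take $B_0=\emptyset$ and $B_1=\mathbb R^d$. For light tails, take the Voronoi cells of a maximal $R\omega$-separated subset of the sphere. For $j\ge1$, let $B_j$ be the part of $\{\gamma\ge t\}\setminus O_R$ on which $\vartheta$ lies in the $j$th cell. Let $B_0$ be the rest of $\mathbb R^d$. We use this partition in §3.3.

For $j\ge1$, let $T_j$ consist of the sets in $T$ that meet $B_j$. Lemma 2.1 gives the following.

* There are at most $Ce^{L/2}$ pieces, $|T_j|\le L^C$, and each $A\in T$ belongs to at most $C$ of the $T_j$.
* Every $A\in T$ satisfies $\mu(A\cap B_0)\le C\Lambda L^{-2}$.
* There is a map $A\mapsto A_0$ from $T_j$ into a subset of size at most $CR^{2(d-1)}\le L^{1/240}$, with $\mu(A\triangle A_0)\le C\Lambda R^{-c}$. To obtain it, take an $(\omega/R)$-net of the centers.

### 5.2 Removing clumps

Put $\chi_0(y)=\min(1,(2-y)^+)$ and $\tilde F_A=F_A\,\chi_0(W_A/\bar m)$. By (3.5), $0\le\tilde F_A\le C\tau_*$.

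**Lemma 5.1.** *For $A\in T$ and every $u$,*
$$\mathbb E\int(F_A-\tilde F_A)^2(x,u)\,\mu(dx)\le CL^{-5},\qquad\mathbb P\Big(\Big|\int(F_A-\tilde F_A)\,d\hat\eta\Big|>C\varepsilon\Big)\le2e^{-L}.$$

*Proof.* Tile space by cubes $Q$ of side $2\kappa r$. The numbers $\eta_Q$ of points in $A\cap Q$ are independent Poisson variables. Their means are at most $Cm$ and sum to at most $C\Lambda$. For large $C_1$,
$$\sum_Q\mathbb E[w^{\eta_Q/4};\eta_Q>m']\le\frac{C\Lambda}m\sum_{j>m'}\Big(\frac{Cmw^{1/4}}j\Big)^j\le\frac{C\Lambda}m\,w^{-m'/4}\le CL^{-5}.\tag{5.3}$$
The last step uses $\Lambda/m\le Nw^{k+1}$, $N\le L^{4k+4}$ and $w^{1+m}\ge L$.

For $x\in Q$, the two integrands can differ only if the largest count $\eta_Q^*$ among $Q$ and its neighbors exceeds $m'$. In that case $F_A\le C(\eta_Q^*)^k/\sigma$. Also, both $\eta_Q$ and $\mu(A\cap Q)$ are then at most $C\eta_Q^*$.

The first integral is therefore at most $C\sum_Q\eta_Q^{2k+1}\mathbf 1\{\eta_Q>m'\}$, and (5.3) bounds its mean. The second is at most $CV^{k+1}/\sigma$ in absolute value, where $V=\sum_Q\eta_Q\mathbf 1\{\eta_Q>m'\}$. By (5.3), $\mathbb Ew^{V/4}\le2$. Hence $\mathbb P(V>4J_L)\le2e^{-L}$. ∎

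With $M$ as in Section 4, define
$$\phi_A(x,u)=\mathbf 1\{x\notin B_0\}\,\tilde F_A(x,\lfloor Mu\rfloor/M).$$
For fixed $x$, the process $F_A(x,\cdot)$ is a martingale. By orthogonality of its increments and (3.2), rounding $u$ costs at most $C/M$ in squared $L^2(\mathbb P\otimes\bar\mu)$ norm. Removing $B_0$ costs at most $CL^{-2}$, by (3.2) with $A'=A\setminus B_0$. With Lemma 5.1 we obtain
$$\mathbb E\int(F_A-\phi_A)^2\,d\bar\mu+\mathbb E\int(\tilde F_A-\phi_A)^2\,d\bar\mu\le C/M.\tag{5.4}$$

### 5.3 Concentration of the quadratic variation

**Lemma 5.2.** *Let $\Psi=\sum_l\lambda_l\Psi_l$ with $\sum_l|\lambda_l|\le3$, where each $\Psi_l$ is some $\tilde F_A$ or $\phi_A$. Let $\nu$ be a measure on $\mathbb R^d\times[0,1)$ whose spatial marginal is at most $\mu$. Then $V=\|\Psi\|_{L^2(\nu)}$ satisfies*
$$\mathbb P\big(|V-(\mathbb EV^2)^{1/2}|>C\tau_*\sqrt L\big)\le2e^{-3L}.$$

*Proof.* By (3.5), adding or deleting a point changes $\Psi_l$ by at most $C\tau_*/\bar m$, and only on a set of $\nu$-measure at most $Cm$. Hence
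$$|\mathrm D_yV|\le C\tau_*\sqrt m/\bar m\le C\tau_*/\sqrt L.$$
For fixed $z$, the points whose addition changes $\Psi_l(z)$ have $\bar\mu$-measure at most $Cm$. Because of the cutoff, at most $2\bar m+1$ points of $\eta$ change $\Psi_l(z)$ when deleted.

Put $\mathsf e=\Psi(\eta)/V(\eta)$, with $\mathsf e=0$ if $V(\eta)=0$. For $\eta'=\eta\pm\delta_y$ we have $V(\eta)-V(\eta')\le\int\mathsf e\,(\Psi(\eta)-\Psi(\eta'))\,d\nu$. By Cauchy–Schwarz,
$$(V(\eta)-V(\eta'))_+^2\le\frac{C\tau_*^2m}{\bar m^2}\sum_l|\lambda_l|\int\mathsf e^2\,\mathbf 1\{\Psi_l(\eta)\ne\Psi_l(\eta')\}\,d\nu.$$
Integrating over $y$ gives
$$\int(\mathrm D_yV)_-^2\,\bar\mu(dy)+\int(V(\eta)-V(\eta-\delta_y))_+^2\,\eta(dy)\le C\tau_*^2.\tag{5.5}$$

Wu's inequality [17] states that
$$\operatorname{Ent}(e^{\beta V})\le\mathbb E\,e^{\beta V}\int\varphi(\beta\mathrm D_yV)\,\bar\mu(dy),\qquad\varphi(y)=ye^y-e^y+1.$$
We have $\varphi(y)\le y^2$ for $|y|\le1$. As in [1], apply the Mecke formula to the positive part of $\mathrm D_yV$. Then (5.5) gives
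$$\operatorname{Ent}(e^{\beta V})\le C\beta^2\tau_*^2\,\mathbb Ee^{\beta V},\qquad|\beta|\le c\sqrt L/\tau_*.$$
Herbst's argument yields $\log\mathbb Ee^{\beta(V-\mathbb EV)}\le C\beta^2\tau_*^2$ in this range. In particular $\operatorname{Var}V\le C\tau_*^2$. Markov's inequality at the two endpoints finishes the proof. ∎

Apply the lemma to $\tilde F_A-\phi_A$. By (5.1) and (5.4), we have $\int(\tilde F_A-\phi_A)^2d\bar\mu\le C\varepsilon^2/L$ outside an event of probability $2e^{-3L}$. The integrand $\tilde F_A-\phi_A$ is $O(\varepsilon/L)$. Freedman's inequality and Lemma 5.1 give
$$\mathbb P\Big(\Big|X(A)-\int\phi_A\,d\hat\eta\Big|>C\varepsilon\Big)\le Ce^{-L},\qquad A\in T.\tag{5.6}$$

Let $\phi_{j,i}=(\phi_A(\cdot,(i-1)/M))_{A\in T_j}$ and $\Sigma_{j,i}=\mathbb E\int_{B_j}\phi_{j,i}\phi_{j,i}^{\top}\,d\mu$. By (3.2), Lemma 5.1 and §5.1, these matrices satisfy (4.1) for some fixed $K$ and $c_0$.

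**Lemma 5.3.** *With probability at least $1-Ce^{-2L}$, the function $\phi_{j,i}$ is $i$-regular for $\mu|_{B_j}$ and $\Sigma_{j,i}$.*

*Proof.* The supremum bound follows from (5.1). Let $|\cdot|_*$ be the Hilbert seminorm whose square is the sum of the squares of the two seminorms in (4.2). By Lemma 5.2, with the required probability,
$$|e_A|_*\le C,\qquad|e_A-e_{A_0}|_*\le CL^{-c_0}\qquad(A\in T_j).$$

For $\|\lambda\|_1\le1$ write
$$\lambda=\sum_A\lambda_Ae_{A_0}+\sum_A\lambda_A(e_A-e_{A_0}).$$
Round the coordinates of the first vector toward zero to multiples of $1/L$. The error in $|\cdot|_*$ is at most $CL^{-239/240}$.

For the second vector we use Maurey's sampling argument. It is the mean of a random vector with values $0$ and $\pm(e_A-e_{A_0})$. Hence some average of $q=\lceil L^{1-c_0}\rceil$ such values approximates it within $CL^{-c_0}/\sqrt q\le CL^{-(1+c_0)/2}$.

The resulting approximations have $\ell^1$ norm at most $3$. They belong to a deterministic set of size at most $(2L+1)^{L^{1/240}}(2|T_j|+1)^q\le e^L$. Apply Lemma 5.2 to each of them. Uniformly in $\|\lambda\|_1\le1$, the left side of (4.2) is then at most $C\tau_*\sqrt L+CL^{-(1+c_0)/2}$. For large $C_2$ this is at most $\varepsilon/\sqrt L$. ∎

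### 5.4 Construction of the coupling

The contribution of $B_j$ to $\int\phi\,d\hat\eta$ is a sum of $M$ Poisson steps with integrands $\phi_{j,i}$. Whenever an integrand is not regular, replace that step by an independent Gaussian one. By Lemma 5.3, the probability of any replacement is at most $e^{-L}$.

Given the earlier pieces, the modified sum is admissible. Apply Proposition 4.1 conditionally, one piece at a time. The matrices $\Sigma_{j,i}$ are deterministic, so the resulting Gaussian vectors are independent. Extend each by zero outside $T_j$, and call their sum $G'$. Its covariance is $\mathbb E\int\phi_A\phi_{A'}\,d\bar\mu$.

Each $A$ meets at most $C$ pieces. By (5.6),
$$\max_{A\in T}|X(A)-G'(A)|\le C\varepsilon$$
outside an event of probability $L^Ce^{-L/2}$.

Let $\mathbb W$ be an isonormal process on $L^2(\mathbb P\otimes\bar\mu)$. By gluing, we may take $G'(A)=\mathbb W(\phi_A)$ and $G(A)=\mathbb W(F_A)$. By (5.4), $\max_T|G-G'|\le C\sqrt{L/M}\le\varepsilon$ outside another event of that probability.

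Finally, every $H_{\theta'}$ lies between a pair $H^\pm(\theta,s)$ in $T$. Since $S$ is monotone, (5.2) gives
$$X(H^-(\theta,s))-1/L\le X(\theta')\le X(H^+(\theta,s))+1/L.$$
Together with (3.4), this shows that $\sup_\theta|X(\theta)-G(\theta)|\le C\varepsilon$ outside an event of probability $L^Ce^{-L/2}\le\varepsilon$. This proves Theorem 1.2(1). ∎

## 6. Necessary conditions

### 6.1 Skewness

**Proposition 6.1.** *In a nondegenerate model, $\pi_n\to0$ implies $N/\ell^2\to\infty$.*

*Proof.* Theorem 1.1(1) gives $N\to\infty$. This settles heavy tails, where $\ell=1$.

For light tails we bound the lower tail, following an idea of Janson [6]. Write $\bar X(\theta)=\int F\,d\hat\eta$, so that $\mathbb E\int F^2d\bar\mu=1$. Lemma 3.1 gives $\mathbb E\int F\,d\bar\mu\le C\sqrt N$ and $\mathbb E\int F^4d\bar\mu\le C/N$. By Cauchy–Schwarz, $\mathbb E\int F^3d\bar\mu\ge c/\sqrt N$.

For $y>0$ put $V=\int(e^{-yF}-1+yF)\,d\bar\mu$. The exponential supermartingale gives $\mathbb Ee^{-y\bar X-V}\le1$. Both $e^{-y\bar X}$ and $e^{-V}$ are bounded decreasing functions of $\eta$. The Harris–FKG inequality [8] and Jensen's inequality give
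$$\log\mathbb Ee^{-y\bar X}\le\mathbb EV\le y^2/2-cy^3/\sqrt N+Cy^4/N.$$
Consequently
$$\mathbb P(\bar X(\theta)\le-y)\le\exp(-y^2/2-cy^3/\sqrt N+Cy^4/N).\tag{6.1}$$

Suppose that $\ell\ge c'\sqrt N$ along a subsequence. Put $y^2=c'\sqrt N/2$, and take $\lfloor e^{y^2/2}\rfloor\le e^{\ell/4}$ separated directions. By Lemma 3.3, $\min_i\bar G(\theta_i)=-y+o_{\mathbb P}(1)$. But for a small fixed $\beta>0$, (6.1) gives
$$\mathbb P\big(\min_i\bar X(\theta_i)\le-y+\beta\big)\le\exp(\beta y-c''y+O(1))\to0.$$
This contradicts $\pi_n\to0$. ∎

### 6.2 Clumps

*Proof of Theorem 1.2(2).* By Lemma 3.2 and Proposition 6.1, it remains to exclude a light-tailed subsequence with $(J')^{k+1}\ge c'\sigma$. On such a subsequence, $J'\to\infty$ and $N\le C\ell^{2k+2}$.

Choose $s=\ell^{-C}$ with $C$ large. By Lemma 3.1, if $|\theta'-\theta''|\le s\omega$, then the means of $S(H_{\theta'})$, $S(H_{\theta''})$ and $S(H_{\theta'}\cap H_{\theta''})$ differ by $o(\sigma)$. Also $\operatorname{Var}(G(\theta')-G(\theta''))=o(1/\ell)$.

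Take $\lfloor e^{\ell/4}\rfloor$ separated directions $\theta_i$. Lemma 2.1(d) provides sets $Q_i\subset H_{\theta_i}\cap\{\gamma\le t+Ca\}$ of diameter at most $\kappa_0r$ and mass at least $cm$. By Lemma 2.1(c), $Q_i$ misses $H_\theta$ once $|\theta-\theta_i|\ge C\omega$.

Move this distance from $\theta_i$ in $O(1/s)$ steps of length at most $s\omega$. For some consecutive directions $\theta_i',\theta_i''$, the set
$$E_i=(Q_i\cap H_{\theta_i'})\setminus H_{\theta_i''}$$
has mass at least $csm$. The $E_i$ are disjoint from each other and from all the $H_{\theta_l''}$.

Let $j=\lfloor\beta J'\rfloor$, with $\beta>0$ small. The probability that $E_i$ contains at least $j$ points is at least
$$e^{-1}\big((csm\wedge1)/j\big)^j\ge e^{-1-C\beta\ell}\ge e^{-\ell/8}.$$
So with probability tending to one there is a first such index $I$. By (P),
$$S(H_{\theta_I'})-S(H_{\theta_I'}\cap H_{\theta_I''})\ge c\binom j{k+1}\ge c\sigma.$$
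The index $I$ is independent of the points in $\bigcup_lH_{\theta_l''}$. Hence Markov's inequality gives $S(H_{\theta_I''})-S(H_{\theta_I'}\cap H_{\theta_I''})=o_{\mathbb P}(\sigma)$.

It follows that $\max_i(X(\theta_i')-X(\theta_i''))\ge c$ with probability tending to one. The corresponding Gaussian maximum is $o_{\mathbb P}(1)$. This contradicts $\pi_n\to0$. ∎

### 6.3 Completion of the proofs

*Proof of Theorem 1.1(2) and (3).* Necessity is Proposition 6.1. For sufficiency, assume $N/\ell^2\to\infty$. By Theorem 1.2(1), we need only show $J^{k+1}/\sigma\to0$.

For heavy tails, $J\le1$. If $b=O(r)$, then $m\ge c\Lambda\ge\ell$, so $J^{k+1}/\sigma\le\ell/\sqrt N$.

Finally let $\log(b/r)\ge c\ell$. If $N\ge\ell^{4k+4}$, then $J^{k+1}/\sigma\le N^{-1/4}$. Otherwise $(1\wedge m)^{k+1}\le Nm/\Lambda\le e^{-c\ell/2}$, so $J=O(1)$. ∎

*Proof of Theorem 1.2(3).* Suppose that $\delta_n'\to0$ while $\delta_n\ge c$ along a subsequence. Then $J/J'\to\infty$. Since $J\le2J'$ when $m\le1$, we must have $m>1$, $\ell\to\infty$ and $\log(e+\ell/m)=o(\log\ell)$. Moreover,
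$$c\le J^{k+1}/\sigma\le(\ell/\sqrt N)(\ell/m)^k.$$
Hence $m=\ell^{1+o(1)}$ and $\Lambda=N=\ell^{2+o(1)}$. The resulting relation $\Lambda/m=\ell^{1+o(1)}$ forces $a<r<b$, and then $\Lambda/m=(b/r)^{d-1}$. This is the excluded scale. ∎

*Proof of Corollary 1.3.* In part 1, $\upsilon_{k,n}/\sigma_n^2$ has a positive finite limit. The normalized covariances converge to those of $\mathcal G$ by [15, Proposition 3.5]. The fields $G_n$ are tight in $C(S^{d-1})$ by (3.4). Now apply Theorem 1.1(1) and (2).

In part 2, Theorem 1.2(1) lets us replace $\bar X$ by $\bar G$. Lemma 3.3 gives the lower bound. For the upper bound, use a net of mesh $\ell^{-C}\omega$. It has $\exp((d-1)\ell/2+O(\log\ell))$ points, so a Gaussian union bound controls the maximum on the net. For large $C$, (3.4) makes the remaining oscillation $o_{\mathbb P}(1)$. ∎
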